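\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On wave breaking and global existence for the integrable two-component system with peakon and weak kink solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the two-component cubic system of Xia and Qiao, whose known conservation laws do not control the amplitude. In the dispersionless case we prove that every finite time singularity is a wave breaking, for arbitrary initial momenta in $H^s$, $s>\frac12$. Both components stay bounded, while the slope of the transport velocity tends to $-\infty$ along a characteristic, at a rate which we determine. The solution and its life span are given by Fredholm determinants. In the dispersive case we prove that small solutions are global.
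\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
$$m_t+um_x+2u_xm+bu_x=0,\quad m=u-u_{xx},$$
is an integrable model of shallow water waves, known for its peaked solitons and for the way in which its smooth solutions break down. The $H^1$ norm of $u$ is conserved, so the solution stays bounded. The only possible singularity is wave breaking, in which the slope of the velocity becomes unbounded from below \cite{CE1,CE2}. For $b=0$, McKean \cite{McK} integrated the equation by Fredholm determinants, and Li \cite{Li} solved it by a factorization of operators.

The modified CH equation
\begin{equation}\label{mch}
m_t+((u^2-u_x^2)m)_x+bu_x=0,\quad m=u-u_{xx},
\end{equation}
has a cubic nonlinearity and conserves the same norm. Its blow-up for $b=0$ was analysed by Gui, Liu, Olver and Qu \cite{GLOQ}, and in Lagrangian coordinates by Gao and Liu \cite{GL}. Here too the solution stays bounded and the slope of the transport velocity does not. For $b\ne0$, Yang, Fan and Liu \cite{YFL} constructed global solutions by inverse scattering.

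Eq.(\ref{mch}) has several integrable two-component extensions. For the one of Song, Qu and Qiao \cite{SQQ}, blow-up is studied in \cite{YQZ,ZY} and Riemann-Hilbert problems in \cite{KST,XJF}. Our subject is the system of Xia and Qiao \cite{XQ},
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
m_t+(Wm)_x-Rm+bu_x=0,&\quad m=u-u_{xx},\\
n_t+(Wn)_x+Rn+bv_x=0,&\quad n=v-v_{xx},
\end{array}\right.
\end{equation}
with real initial data $(m_0,n_0)$, where
$$W=\tfrac12(uv-u_xv_x),\qquad R=\tfrac12(uv_x-u_xv),\qquad W_x=\tfrac12(u_xn+v_xm).$$
It contains CH ($v=2$) and Eq.(\ref{mch}) ($v=2u$), and it has peakons for $b=0$ and weak kinks for $b\neq0$.

Yan, Qiao and Yin \cite{YQY} proved that System (\ref{sys}) is locally well-posed for $m_0,n_0\in H^s(\R)$, $s>\frac12$. For $b=0$ they showed that the maximal existence time $T$ is finite if and only if
\begin{equation}\label{old}
\liminf_{t\to T}\inf_{x\in\R}(u_xn+v_xm)=-\infty\quad\text{or}\quad\limsup_{t\to T}\|uv_x-u_xv\|_{L^\infty}=\infty .
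\end{equation}
They also identified the main obstacle to going further. The conserved quantity $\int(uv+u_xv_x)dx$ is indefinite, and none of the other conservation laws is known to bound $\|u\|_{L^\infty}$ or $\|v\|_{L^\infty}$. For this reason their blow-up theorem assumes such a bound, as well as $m_0,n_0\ge0$. Zhang and Yin \cite{ZY} later refined the local theory and gave further sufficient conditions for blow-up or global existence when $b=0$. To our knowledge three basic questions have remained open. Can the amplitude blow up? Can the second alternative in (\ref{old}) occur without the first? Does the full system with $b\neq0$ have global solutions for an open set of data?

We answer the first two questions for $b=0$, with no condition on the size or the sign of the data (see Theorem \ref{main} below). If $T<\infty$, then
$$\sup_{t<T}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)<\infty,$$
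and along some characteristic
$$u_xn+v_xm=-\frac{2\kappa}{T-t}+O(1)$$
with a positive integer $\kappa$. So every singularity is a wave breaking, and the second alternative in (\ref{old}) can be deleted. We also locate the characteristics on which $u_x$ or $v_x$ is unbounded, and we express $T$ in terms of the data (Corollary \ref{life}). An example shows that $u_x$ can indeed be unbounded (Remark \ref{ex}). The third question has a positive answer: the solution is global if a product of norms of $m_0$ and $n_0$ is small compared with $|b|$ (see Theorem \ref{global} below). We leave open the amplitude question for large data with $b\neq0$.

The proof of Theorem \ref{main} uses no coercive conserved quantity. In Lagrangian coordinates the dispersionless system splits into two copies of a Toda-type flow. We solve this flow by the factorization method, following Symes \cite{Sy} and Li \cite{Li}. As in \cite{McK}, the characteristics are then given by a ratio of determinants, so the solution is meromorphic in time along each of them. Where only the determinants attached to $u$ vanish, we obtain a regular semilinear system similar to that of Bressan and Constantin \cite{BC}. It gives a one-sided bound on $u_x$, and hence a bound on $u$. The main difficulty is to exclude that the determinants attached to $u$ and to $v$ vanish together, since $m_0$ and $n_0$ may change sign infinitely often. We show that such a singularity would force characteristics to cross before time $T$ (see Lemmas \ref{key} and \ref{disj} below). For Theorem \ref{global} we read off $m$ and $n$ from the Jost solutions at two special values of the spectral parameter, an idea used for CH by Boutet de Monvel and Shepelsky \cite{BS}.

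Section 2 collects the known facts that we need. Section 3 gives the solution formula. Section 4 describes the singularities, and Section 5 treats global existence.

\section{Preliminaries}

We begin with the local theory. The numbering of \cite{YQY} is that of its arXiv version.

\begin{lemma}\label{lwp}
\cite[Remark 3.1 and Corollary 4.1]{YQY} Let $b\in\R$ and $m_0,n_0\in H^s(\R)$ with $s>\frac12$. Then System (\ref{sys}) has a unique maximal solution with $m,n\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. If $T<\infty$, then $\|m(t)\|_{L^\infty}+\|n(t)\|_{L^\infty}$ is unbounded on $[0,T)$.
\end{lemma}

Define the characteristics by $q_t=W(t,q)$, $q(0,\xi)=\xi$, and call $\xi$ a \emph{label}. When $u$, $u_x$, $R$, etc.\ are regarded as functions of $(t,\xi)$, they are evaluated at $(t,q(t,\xi))$. Put
$$J=q_\xi,\qquad \mu=mJ,\qquad \nu=nJ .$$
As in \cite[Lemmas 4.1 and 4.2]{YQY}, $q(t,\cdot)$ is an increasing $C^1$ diffeomorphism. Locally uniformly in $t\in[0,T)$, the functions $J$ and $1/J$ are bounded, and $q-\xi\to0$ as $|\xi|\to\infty$. Along the characteristics the system reads
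\begin{equation}\label{lag}
\mu_t=R\mu-bu_xJ,\qquad \nu_t=-R\nu-bv_xJ,\qquad J_t=\tfrac12(u_x\nu+v_x\mu).
\end{equation}
In particular $(mn+b)J^2=m_0n_0+b$.

Next we recall some properties of Fredholm determinants \cite{Si}. Let $\Pi^+_\xi$ and $\Pi_\xi^-$ be the projections of $L^2(\R)$ onto $L^2(-\infty,\xi)$ and $L^2(\xi,\infty)$. The determinant of a compression $\Pi D\Pi$ is taken on the range of $\Pi$. If $D-I$ is of trace class, then $\det(\Pi^\pm_\xi D\Pi^\pm_\xi)$ is continuous in $\xi\in[-\infty,\infty]$ and holomorphic in $D$. If $D$ is also invertible, then
\begin{equation}\label{det}
\begin{gathered}
\partial_t\log\det D=\tr(D^{-1}D_t),\qquad
\det(D+\phi\otimes\psi)=(1+\langle\psi,D^{-1}\phi\rangle)\det D,\\
\det(\Pi^+_\xi D\Pi^+_\xi)=\det D\cdot\det(\Pi^-_\xi D^{-1}\Pi^-_\xi).
\end{gathered}
\end{equation}
The last formula is Jacobi's identity, which passes to this setting by finite rank approximation.

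The final lemma is standard (see \cite{APT,BeC}) and is used only in Section 5. It follows from the Volterra series, by Plancherel's theorem for the first term and Minkowski's inequality for the others. Let $\Sigma=\operatorname{diag}(1,-1)$, and let $\mathcal H^p_\pm$ be the Hardy spaces of the half-planes $\pm\operatorname{Re}\alpha>0$.

\begin{lemma}\label{akns}
Let $\mathcal P\in L^1\cap L^2(\R)$ be an off-diagonal $2\times2$ matrix function. For $\alpha\in i\R$ let $\Psi^\pm$ be the solutions of
\begin{equation}\label{zs}
\Psi_y=(-\tfrac\alpha2\Sigma+\mathcal P)\Psi
\end{equation}
such that $M^\pm=\Psi^\pm e^{\alpha y\Sigma/2}\to I$ as $y\to\pm\infty$. Let $M^\pm_1,M_2^\pm$ be the columns of $M^\pm$, and let $S=(\Psi^+)^{-1}\Psi^-$. Then $S\to I$ as $\alpha\to\pm i\infty$, the entries $S_{12},S_{21}$ belong to $L^2\cap L^\infty(i\R)$, and for each $y$
$$M_1^+-e_1,\ M_2^--e_2,\ S_{22}-1\in\mathcal H^2_+\cap\mathcal H^\infty_+,\qquad
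M_1^--e_1,\ M_2^+-e_2,\ S_{11}-1\in\mathcal H^2_-\cap\mathcal H^\infty_- .$$
If $\|\mathcal P\|_{L^1}+\|\mathcal P\|_{L^2}\le\varepsilon\le1$, all these norms are $O(\varepsilon)$. In their half-planes, $M^-_1$ and $M_2^-$ are still characterized by the differential equation and their limits at $y=-\infty$.
\end{lemma}

\section{Solution formula}

In this section and the next, $b=0$, and $(m,n)$ is the solution given by Lemma \ref{lwp}. Set
\begin{equation}\label{FG}
F_\pm=\tfrac12e^{\pm q}(u\mp u_x),\qquad G_\pm=\pm\tfrac12e^{\mp q}(v\pm v_x),
\end{equation}
$$f_\pm=\partial_\xi F_\pm=\pm\tfrac12\mu e^{\pm q},\qquad g_\pm=-\partial_\xi G_\pm=\tfrac12\nu e^{\mp q}.$$
We omit the index $\pm$ in formulas that hold for both signs, and write $f_0,g_0$ for the initial values of $f,g$. Define also
$$a=\exp\Big(-\int_0^tFG\,dt'\Big),\qquad c=Fa,\qquad P=F_t-GF^2 .$$

\begin{lemma}\label{split}
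On $[0,T)\times\R$ we have $f=f_0a^{-2}$, $g=g_0a^2$ and
\begin{gather}
e^{q-\xi}=\frac{a_-}{a_+},\qquad \mu=\frac{m_0}{a_+a_-},\qquad \nu=n_0a_+a_-,\label{qa}\\
a_t=-Gc,\qquad c_t=Pa,\qquad G_\xi=-g_0a^2,\qquad P_\xi=g_0c^2,\qquad ac_\xi-ca_\xi=f_0 .\label{ac}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{FG}), $W=F_+G_+-F_-G_-$ and $R=F_+G_++F_-G_-$. Hence (\ref{lag}) and $q_t=W$ give (\ref{qa}) and
$$f_t=2FGf,\qquad g_t=-2FGg.$$
It follows that $P_\xi=f_t+gF^2-2FGf=gF^2$. The remaining identities are immediate from the definitions.
\end{proof}

We shall use two symmetries of the dispersionless system.
\begin{itemize}
\item[(S)] $(u,v)\mapsto(v,u)$. It replaces $(F_\pm,G_\pm)$ by $(\mp G_\mp,\pm F_\mp)$.
\item[(R)] $(u,v)(x)\mapsto(u(-x),-v(-x))$. It replaces $(F_\pm,G_\pm)(\xi)$ by $(F_\mp,G_\mp)(-\xi)$.
\end{itemize}
For $h_1,h_2\in L^2(\R)$ the operators
$$K_\pm[h_1,h_2]=h_1(1\mp2\partial)^{-1}h_2(1\pm2\partial)^{-1}$$
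are products of two Hilbert-Schmidt operators, so they are of trace class on $L^2(\R)$. Define
\begin{equation}\label{tau}
\sigma_\pm(t,\xi)=\det\big(\Pi^\pm_\xi e^{\mp tK_\pm[m_0,n_0]}\Pi^\pm_\xi\big),\qquad
\tau_\pm(t,\xi)=\det\big(\Pi^\pm_\xi e^{\mp tK_\mp[n_0,m_0]}\Pi^\pm_\xi\big).
\end{equation}
These functions depend only on the initial data. They are continuous on $\mathbb C\times\R$ and entire in $t$. As $\xi\to\pm\infty$, each of them converges locally uniformly in $t$ to a function of the form $e^{\mathrm{const}\cdot t}$.

\begin{theorem}\label{formula}
On $[0,T)\times\R$ the determinants (\ref{tau}) are positive, and
\begin{equation}\label{sol}
q=\xi+\log\frac{\sigma_-\tau_+}{\sigma_+\tau_-},\qquad
m(t,q)q_\xi=m_0\frac{\tau_+\tau_-}{\sigma_+\sigma_-},\qquad
n(t,q)q_\xi=n_0\frac{\sigma_+\sigma_-}{\tau_+\tau_-}.
\end{equation}
Moreover,
\begin{equation}\label{bil}
a=\sigma/\tau,\qquad \partial_t^2\log\tau=GP,
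\end{equation}
and $\sigma F$, $\tau G$ extend to continuous functions on $\mathbb C\times\R$ that are entire in $t$.
\end{theorem}

\begin{proof}
By (\ref{qa}), formula (\ref{sol}) follows from (\ref{bil}). By (R) it suffices to treat the sign $+$, which we omit.

\noindent{\it Step 1}. Put $\phi=\frac12m_0e^{\xi/2}/a$ and $\psi=e^{\xi/2}/a$. Then $\phi\psi=f$, $\phi_t=FG\phi$ and $\psi_t=FG\psi$. The trace class operator
$$K(t)=a^{-1}m_0(1-2\partial)^{-1}a^2n_0(1+2\partial)^{-1}a^{-1}$$
is $C^1$ in $t$, and $K(0)=K_+[m_0,n_0]$. Its kernel is $\phi(\xi)G(\xi\vee\xi')\psi(\xi')$, where $\vee$ and $\wedge$ denote the maximum and the minimum. Let $K_l$ and $K_u$ be the Hilbert-Schmidt operators given by the parts of this kernel in $\xi'<\xi$ and in $\xi'>\xi$. With $Q=\int_\xi^\infty fG^2$, an integration by parts gives
\begin{equation}\label{Gt}
G_t=-\int_\xi^\infty2FGg=-FG^2-Q .
\end{equation}
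Therefore $K_t$ and $[K_l,K_u]$ have the same kernel, namely
$$\phi(\xi)\psi(\xi')\big(G(\xi)G(\xi')F(\xi\wedge\xi')-Q(\xi\vee\xi')\big).$$
Thus $K_t=[K_l,K]=-[K_u,K]$. Define $L$ and $U$ by $L_t=K_lL$, $U_t=-K_uU$ and $L(0)=U(0)=I$. Then $K=LK(0)L^{-1}=UK(0)U^{-1}$. Hence $(L^{-1}U)_t=-K(0)L^{-1}U$, that is,
$$e^{-tK(0)}=L^{-1}U .$$

Fix $\xi$. The operators $L^{\pm1}$ are lower triangular and $U^{\pm1}$ are upper triangular. So the compressions $L_\xi,U_\xi$ of $L,U$ to $L^2(-\infty,\xi)$ are invertible and solve the compressed equations, and
$$D:=\Pi^+_\xi e^{-tK(0)}\Pi^+_\xi=L_\xi^{-1}U_\xi.$$
In particular $\sigma=\det D$ does not vanish on $[0,T)$, and by (\ref{det})
\begin{equation}\label{sig}
\partial_t\log\sigma=-\tr(\Pi^+_\xi K(t)\Pi^+_\xi)=-\int_{-\infty}^\xi fG .
\end{equation}
The functions $\phi,\psi$ belong to $L^2(-\infty,\xi)$, and there $K_l\phi=FG\phi$ and $K_u^{\top}\psi=FG\psi$. Hence $\phi(t)=L_\xi\phi(0)$ and $\psi(t)=(U_\xi^{-1})^{\top}\psi(0)$. We obtain $F=\langle\psi(t),\phi(t)\rangle=\langle\psi(0),D^{-1}\phi(0)\rangle$, and so
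$$\sigma F=\det(D+\phi(0)\otimes\psi(0))-\det D.$$
The right side is entire in $t$ and continuous in $(t,\xi)$.

\noindent{\it Step 2}. Apply Step 1 to the solution $(v(-x),-u(-x))$. With $K'=K_-[n_0,m_0]$ and $\tilde\tau=\det(\Pi^-_\xi e^{tK'}\Pi^-_\xi)$, we find that $\tilde\tau>0$, that $\tilde\tau G$ has the required extension, and that $\partial_t\log\tilde\tau=\int_\xi^\infty Fg$. Letting $\xi\to-\infty$ gives $\tr K'=\int_\R Fg$. By (\ref{det}), $\tau=e^{-t\tr K'}\tilde\tau$. Consequently
$$\partial_t\log\tau=-\int_{-\infty}^\xi Fg .$$
Together with (\ref{sig}), this gives $\partial_t\log(\sigma/\tau)=-FG$, so $a=\sigma/\tau$. Finally, $(Fg)_t=Pg-GF^2g=-(GP)_\xi$. As $\xi\to-\infty$ we have $G=O(e^{-\xi})$ and $P=\int_{-\infty}^\xi2FGf-GF^2=o(e^{\xi})$. Hence $\partial_t^2\log\tau=GP$.
\end{proof}

\section{Blow-up}

We now assume that $b=0$ and $T<\infty$, and we write $h=T-t$. The notation $X\asymp Y$ means that $|X/Y|$ lies between two positive constants, and $X\sim Y$ means that $X/Y\to1$ as $t\to T$.

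\begin{lemma}\label{far}
The function $q-\xi$ is bounded on $[0,T)\times\R$, and hence $a_+\asymp a_-$ there. There is $\Lambda>0$ such that, for $|\xi|\ge\Lambda$ and $t\in[0,T)$, we have $a_\pm\asymp1$ and $u,u_x,v,v_x$ are bounded.
\end{lemma}

\begin{proof}
Choose $\Lambda$ so that $\sigma_\pm,\tau_\pm\asymp1$ on $[0,T]\times\{|\xi|\ge\Lambda\}$. On this set $a_\pm\asymp1$, so $q-\xi$ is bounded. Since $q$ is increasing in $\xi$, the function $q-\xi$ is bounded everywhere.

By Theorem \ref{formula}, $F_\pm$ and $G_\pm$ are bounded at $\xi=\pm\Lambda$. We integrate $f=f_0a^{-2}$ and $g=g_0a^2$, starting either from these labels or from the end of $\R$ at which $F$ or $G$ vanishes. This gives $F_\pm=O(e^{\pm\xi})$ and $G_\pm=O(e^{\mp\xi})$ for $|\xi|\geq\Lambda$. The last assertion follows from (\ref{FG}).
\end{proof}

For each fixed label, $a,c,F,G,P$ and $e^q$ are meromorphic in $t$. Let $l_\pm(\xi)$ and $k_\pm(\xi)$ be the orders of vanishing of $\sigma_\pm(\cdot,\xi)$ and $\tau_\pm(\cdot,\xi)$ at $t=T$. They are upper semicontinuous in $\xi$ and vanish for $|\xi|\ge\Lambda$. Since $a_+\asymp a_-$, the integer
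$$j(\xi)=l_+-k_+=l_--k_-$$
is well defined, and $a_\pm\asymp h^j$. We call $\xi$ \emph{singular} if $j(\xi)\neq0$.

\begin{lemma}\label{order}
At every label $GP=-kh^{-2}+O(1)$. If $\xi$ is not singular, then $k_\pm=l_\pm=0$. If $\xi$ is singular and $\gamma_\pm\in\mathbb Z$ is defined by $G_\pm\asymp h^{\gamma_\pm}$, then
\begin{equation}\label{quad}
F_\pm G_\pm\sim j/h,\qquad k_\pm=j(j-1-\gamma_\pm).
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from (\ref{bil}). Next, $FG=-\partial_t\log a=j/h+O(1)$ and $GP=GF_t-(FG)^2$. If $j=0$, this gives $GP=O(1/h)$, so $k=0$ and $l=0$. If $j\ne0$, then $F\asymp h^{-1-\gamma}$, and $GP=(j(1+\gamma)-j^2)h^{-2}+O(1/h)$.
\end{proof}

At a singular label we may therefore define
$$\lambda(\xi)=\lim_{t\to T}\frac{G_+}{G_-}=\lim_{t\to T}\frac{F_-}{F_+}\in\R\cup\{\infty\}.$$
By (\ref{det}), the symmetry (S) interchanges $\sigma_\pm$ and $\tau_\mp$ up to exponential factors. So it replaces $(k_\pm,l_\pm,\gamma_\pm,j,\lambda)$ by $(l_\mp,k_\mp,-1-\gamma_\mp,-j,-\lambda)$.

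The next lemma is the main estimate. It says that, because characteristics cannot cross, certain singularities must persist at all nearby labels.

\begin{lemma}\label{key}
Let $\xi_0$ be a label with $k_+,k_-\ge1$. Assume that at $\xi_0$ either
\begin{center}
{\rm(a)} $-\infty<\lambda<0$,\qquad or\qquad {\rm(b)} $j<0$ and $\gamma_+\ne\gamma_-$.
\end{center}
Then $\xi_0$ has a neighbourhood $I$ such that, for all $\xi\in I$, we have $k_\pm(\xi)=k_\pm(\xi_0)$ and $G_\pm(t,\xi)/G_\pm(t,\xi_0)$ has a finite positive limit as $t\to T$. Moreover, $n_0(\xi)=0$ for almost every $\xi\in I$ with $j(\xi)<0$.
\end{lemma}

\begin{proof}
{\it Step 1. A change of variables.} Bars denote values at $\xi_0$, and $j,k,\gamma$ refer to $\xi_0$ unless an argument is shown. By (\ref{quad}), $j$ is a root of $x(x-1-\gamma)=k$. So the two roots are integers $p\le-1$ and $p'\ge1$, with $k=-pp'$. The negative root $p$ is the same for both signs. Indeed, in case (a) we have $\gamma_+=\gamma_-$ and $k_+=k_-$, and in case (b) we have $p=j$. Put
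$$d=p'-p-1=\gamma-2p\ge1 .$$

The linear system $A_t=-\bar GC$, $C_t=\bar PA$ has a solution with $A\sim\mathrm{const}\cdot h^p$ and $A_t/A\sim-p/h$. If $j=p$, take $(A,C)=(\bar a,\bar c)$. If $j=p'$, take
$$A=\bar a\Theta,\qquad C=\bar c\Theta+1/\bar a,\qquad \Theta=-\int_0^t\bar G\bar a^{-2}dt'\sim\mathrm{const}\cdot h^{p-p'}.$$
Here and below, ``const'' is nonzero. Set $\theta=AC$ and $\chi=\bar G/A^2$. Using $\bar G\bar P\sim-kh^{-2}$, we get
\begin{equation}\label{asy}
\chi\sim\mathrm{const}\cdot h^d,\qquad \theta\chi=\bar GC/A\sim p/h,\qquad \theta_t/\theta\sim(d+1)/h .
\end{equation}

For $t$ near $T$, define $w\neq0$, $z$ and $r=z/(\theta w)$ by
$$a=Aw,\qquad c=Cw-z/A=Cw(1-r),$$
and put
$$\Gamma=\int_{\xi_0}^\xi g_0w^2,\qquad \Gamma_1=\int_{\xi_0}^\xi g_0wz,\qquad \Gamma_2=\int_{\xi_0}^\xi g_0z^2 .$$
Lemma \ref{far} gives $w_+\asymp w_-$. The equations (\ref{ac}) become
\begin{gather}
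G=A^2(\chi-\Gamma),\qquad \bar G(P-\bar P)=\theta\chi\,(\theta\Gamma-2\Gamma_1+\Gamma_2/\theta),\label{GP}\\
w_t=\theta\Gamma w+(\chi-\Gamma)z,\qquad z_t=-\theta\Gamma z+(2\theta\Gamma_1-\Gamma_2)w,\label{wz}\\
r_t=-(\theta_t/\theta+2\theta\Gamma)r-\theta(\chi-\Gamma)r^2+2\Gamma_1-\Gamma_2/\theta .\label{r}
\end{gather}
Let $I=(\xi_0-\delta,\xi_0+\delta)$ with $\delta\le1$. Let $X(t)$ and $Y(t)$ be the norms of $w$ and $z$ in $L^2(I,|g_0|d\xi)$, and set
$$E(t)=|\theta_+|X_+^2+|\theta_-|X_-^2 .$$
On $I$ we have $|\Gamma|\le X^2$, $|\Gamma_1|\le XY$ and $|\Gamma_2|\le Y^2$. So (\ref{wz}) yields
\begin{equation}\label{XY}
|X_t|\le EX+(|\chi|+X^2)Y,\qquad |Y_t|\le3EY+XY^2 .
\end{equation}
Fix $\eta=1/(100(k_++k_-))$, and then fix $t_0$ sufficiently close to $T$.

\smallskip\noindent{\it Claim}. If $\delta$ is small enough, then $hE<\eta$ on $[t_0,T)$.

\smallskip\noindent{\it Step 2. Estimates while $hE\le\eta$.} Suppose that $hE\le\eta$ on an interval starting at $t_0$. There $X\lesssim h^{d/2}$ by (\ref{asy}), and (\ref{XY}) gives
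$$(h^{3\eta}Y)_t\lesssim h^{1/2-3\eta}(h^{3\eta}Y)^2.$$
Since $Y(t_0)=O(\delta^{1/2})$, for small $\delta$ we obtain on this interval
\begin{equation}\label{st2}
X\lesssim h^{d/2},\qquad Y\le h^{-3\eta},\qquad |2\Gamma_1-\Gamma_2/\theta|\lesssim1 ,
\end{equation}
with constants independent of $t_0$ and $\delta$.

In case (b) we also need pointwise bounds. Here $w=1$ and $r=0$ at $\xi_0$, so $|r(t_0,\cdot)|<(T-t_0)^{1/4}$ on $I$ for small $\delta$. At a point where $|r|=h^{1/4}$, (\ref{asy}) and (\ref{r}) give
$$\partial_t|r|\le-\tfrac32h^{-3/4}+O(h^{-1/2})<\partial_t(h^{1/4}).$$
Hence the inequality $|r|\le h^{1/4}$ persists. Then $|w_t/w|\le\eta/h+O(h^{-3/4})$ by (\ref{wz}). So in case (b)
\begin{equation}\label{ptw}
|r|\le h^{1/4},\qquad |w|\gtrsim h^\eta\qquad\text{on }I,
\end{equation}
with a constant independent of $\delta$.

\smallskip\noindent{\it Step 3. A short time interval beyond the threshold.} Suppose that the Claim fails for a sequence $\delta\to0$. Let $t_*=T-h_*$ be the first time at which $hE=\eta$. Since $X^2=O(\delta)$ on compact subsets of $[t_0,T)$, we have $h_*\to0$. By Lemma \ref{far},
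$$\ell:=\sup_{t<T}\big(q(t,\xi_0+1)-q(t,\xi_0-1)\big)<\infty .$$
Put $M=4\ell+2$, and choose $N$ with $\frac14\eta e^{-2M-1}(N-1)>M$. Let $t_1$ be the first time in $(t_*,T-h_*/N]$ at which $\int_{t_*}^{t_1}E\,dt=M$. If there is none, let $t_1=T-h_*/N$. In Steps 3 and 4, constants may depend on $M$ and $N$ but not on $\delta$, and $o(\cdot)$ refers to $\delta\to0$.

On $[t_*,t_1]$ we have $h\asymp h_*$. By (\ref{XY}), (\ref{st2}) and a continuity argument,
\begin{equation}\label{win}
X\lesssim h_*^{d/2},\qquad Y\lesssim h_*^{-3\eta}\qquad\text{on }[t_*,t_1].
\end{equation}
Indeed, under bounds of this form, the integral of $(|\chi|+X^2)Y$ over $[t_*,t_1]$ is $o(h_*^{d/2})$ and that of $XY$ is $o(1)$, while the integral of $E$ is at most $M$.

Let $B$ be the set of $\xi\in I$ such that, at time $t_*$ and for both signs,
$$|w|\ge h_*^{d/2+1/4},\qquad |r|\le h_*^{1/4}.$$
In case (b), $B=I$ for small $\delta$, by (\ref{ptw}). In case (a), $d_+=d_-$. At each point of $I\setminus B$ we have $|w|<h_*^{d/2+1/4}$ or $|w|<h_*^{-1/4}|z/\theta|$ for one of the signs. Since $w_+\asymp w_-$ and $g_{0,-}=e^{2\xi}g_{0,+}$, it follows that for both signs
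$$\int_{I\setminus B}|g_0|w(t_*)^2d\xi\lesssim h_*^{d+1/2}+h_*^{2d+3/2-6\eta}=o(h_*^d).$$
By (\ref{wz}) and (\ref{win}), this integral remains $o(h_*^d)$ on $[t_*,t_1]$. So in both cases
\begin{equation}\label{EB}
E_B:=\sum_\pm|\theta_\pm|\int_B|g_{0,\pm}|w_\pm^2\,d\xi=E+o(1/h_*)\qquad\text{on }[t_*,t_1].
\end{equation}

On $[t_*,t_1]$ the coefficients of $r$ and $r^2$ in (\ref{r}) are $O(1/h_*)$, and the source term is $O(1)$. Hence on $[t_*,t_1]\times B$
\begin{equation}\label{onB}
|r|\lesssim h_*^{1/4},\qquad \Big|\log\frac{w(t,\xi)}{w(t_*,\xi)}\Big|\le M+o(1),
\end{equation}
where the second bound follows from $w_t/w=\theta\Gamma+\theta(\chi-\Gamma)r$. By (\ref{asy}), $|\theta(t)|\ge\frac12(h_*/h)^2|\theta(t_*)|$ for small $\delta$. Together with (\ref{EB}) and (\ref{onB}), this gives
$$E(t)\ge\tfrac14\eta e^{-2M-1}h_*h^{-2}\qquad\text{on }[t_*,t_1].$$
The integral of the right side over $[t_*,T-h_*/N]$ exceeds $M$. Therefore
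\begin{equation}\label{M}
\int_{t_*}^{t_1}E\,dt=M .
\end{equation}

\smallskip\noindent{\it Step 4. Characteristics cannot cross.} Differentiating $q_t=F_+G_+-F_-G_-$ in $\xi$ gives $J_t=\mathcal N_1+\mathcal N_2$, where
$$\mathcal N_1=g_{0,-}\theta_-w_-^2(1-r_-)-g_{0,+}\theta_+w_+^2(1-r_+),\qquad
\mathcal N_2=\sum_\pm\pm f_{0,\pm}\frac{\chi_\pm-\Gamma_\pm}{w_\pm^2}.$$
On $[t_*,t_1]\times B$ we have $\mathcal N_2=O(h_*^{-1/2})$, by (\ref{win}), (\ref{onB}) and the definition of $B$. Where $n_0\ne0$, (\ref{qa}) and (\ref{asy}) give
$$\frac{g_{0,-}\theta_-w_-^2}{g_{0,+}\theta_+w_+^2}=e^{2q}\,\frac{C_-/A_-}{C_+/A_+}=(1+o(1))\,e^{2q}\,\frac{\bar G_+}{\bar G_-}.$$
In case (a) this ratio is negative, so the two terms of $\mathcal N_1$ have the same sign. In case (b) it tends uniformly to $0$ or to $\infty$, so one term dominates. In either case, for each $\xi\in B$ the sign of $\mathcal N_1$ is constant on $[t_*,t_1]$, and $|\mathcal N_1|\ge\frac12\sum_\pm|g_{0,\pm}\theta_\pm|w_\pm^2$. By (\ref{EB}) and (\ref{M}),
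$$\int_B|J(t_1,\xi)-J(t_*,\xi)|\,d\xi\ge\frac12\int_{t_*}^{t_1}E_B\,dt-o(1)=2\ell+1-o(1).$$
But $J>0$, so the left side is at most $\int_I(J(t_1,\xi)+J(t_*,\xi))d\xi\le2\ell$. This contradiction proves the Claim.

\smallskip\noindent{\it Step 5. Conclusion.} Fix $\delta$ as in the Claim, so that (\ref{st2}) holds on $[t_0,T)$. By (\ref{asy}), (\ref{GP}) and $k\ge|p|\ge1$, for $\xi\in I$ and $t$ near $T$ we have
$$|G/\bar G-1|\le2\eta,\qquad |P/\bar P-1|\le2\eta .$$
The meromorphic function $G/\bar G$ therefore has a finite positive limit, and $\gamma(\xi)=\gamma(\xi_0)$. Lemma \ref{order} gives $|k(\xi)-k(\xi_0)|\le5\eta k(\xi_0)<1$, so $k(\xi)=k(\xi_0)$.

If $j(\xi)<0$, then $j(\xi)=p$ by (\ref{quad}), and $w(t,\xi)$ has a nonzero limit as $t\to T$. Since $X(t)\to0$, Fatou's lemma shows that $g_0$ vanishes at almost every such label.
\end{proof}

\begin{lemma}\label{disj}
At every label $k_+=k_-=:k$, $l_+=l_-=:l$, and $kl=0$.
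\end{lemma}

\begin{proof}
{\it Step 1}. We show that $\gamma_+=\gamma_-$ at every singular label. By (S) it is enough to show that the bounded set
$$\mathcal A=\{\xi:\ j<0,\ \gamma_+\ne\gamma_-\}$$
is empty. On $\mathcal A$ we have $k_\pm=l_\pm-j\ge1$.

If a label has the same $k_\pm$ and $\gamma_\pm$ as a point of $\mathcal A$, then it has the same $j$, and so it belongs to $\mathcal A$. This is because the two distinct monic polynomials $x(x-1-\gamma_\pm)-k_\pm$ have at most one common root. Hence Lemma \ref{key}(b) shows that $\mathcal A$ is open and that $n_0=0$ on $\mathcal A$. By (\ref{ac}), $G_\pm$ and $P_\pm$ do not depend on $\xi$ in the closure of a component of $\mathcal A$. By Lemma \ref{order}, the endpoints of the component then have the same $k_\pm$ and $\gamma_\pm$ as its interior points. So they belong to $\mathcal A$, which is impossible.

Thus $\mathcal A=\emptyset$. By Lemma \ref{order}, $k_+=k_-$ and $l_+=l_-$ at every label, and $\lambda\in\R\setminus\{0\}$ at every singular label.

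\noindent{\it Step 2}. We show that the bounded set
$$\mathcal B=\{\xi:\ k\ge1,\ \lambda<0\}$$
is empty. It is open by Lemma \ref{key}(a). Suppose that $\xi_1$ is an endpoint of one of its components. By semicontinuity $k(\xi_1)\ge1$. Since $\xi_1\notin\mathcal B$, we have $\lambda(\xi_1)>0$.

If $l(\xi_1)\ge1$, apply Lemma \ref{key}(a) at $\xi_1$ to the solution $(v,u)$. It shows that $F_\pm(t,\xi)/F_\pm(t,\xi_1)$ has a finite positive limit for $\xi$ near $\xi_1$. Then $\lambda>0$ near $\xi_1$, a contradiction.

If $l(\xi_1)=0$, then $l=0$ near $\xi_1$. So $j=-k<0$ on an interval of $\mathcal B$ that ends at $\xi_1$. By Lemma \ref{key}, $n_0=0$ on this interval, and $G_\pm$ do not depend on $\xi$ in its closure. Then $\lambda(\xi_1)<0$, again a contradiction.

Hence $k\ge1$ implies $\lambda>0$. By (S), $l\ge1$ implies $\lambda<0$. Therefore $kl=0$.
\end{proof}

We can now prove our main result.

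\begin{theorem}\label{main}
Let $b=0$ and $m_0,n_0\in H^s(\R)$ with $s>\frac12$. Assume that the maximal existence time $T$ of the solution to System (\ref{sys}) is finite. Then the following statements hold.

\noindent{\rm(1)} $\displaystyle\sup_{0\le t<T}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\big)<\infty$.

\noindent{\rm(2)} There are a label $\xi_0$ and an integer $\kappa\ge1$ such that $q_\xi(t,\xi_0)\asymp(T-t)^\kappa$ and
$$(u_xn+v_xm)(t,q(t,\xi_0))=-\frac{2\kappa}{T-t}+O(1)\qquad\text{as }t\to T.$$

\noindent{\rm(3)} There are disjoint, possibly empty, compact sets $Z_u\subset\{m_0=0\}$ and $Z_v\subset\{n_0=0\}$ with the following properties. For $\xi$ outside any neighbourhood of $Z_u$, the function $u_x(t,q(t,\xi))$ is uniformly bounded on $[0,T)$. At each $\xi\in Z_u$ we have $u_x(t,q(t,\xi))\asymp(T-t)^{-j}$ as $t\to T$ for an integer $j\ge1$, and {\rm(2)} holds with $\xi_0=\xi$. The same is true of $v_x$ and $Z_v$.
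\end{theorem}

\begin{proof}
Let $Z_u=\{l\ge1\}$ and $Z_v=\{k\ge1\}$. These sets are compact, and they are disjoint by Lemma \ref{disj}. By (S), it suffices to prove the statements about $u$. Outside any neighbourhood of $Z_u$, both $u$ and $u_x$ are uniformly bounded, by Theorem \ref{formula} and Lemma \ref{far}.

\noindent{\it Step 1. A regular system near $Z_u$.} Let $I$ be a component of $\R\setminus Z_v$ that meets $Z_u$. By Theorem \ref{formula}, the functions $a=\sigma/\tau$, $c=\sigma F/\tau$ and $G$ extend continuously to $[0,T]\times I$. The set $Z_u\cap I$ is compact, so $I$ contains a label that is not singular. At this label $P$ is continuous up to $t=T$. By (\ref{ac}), the functions $G$, $P$, $G_\xi$ and $P_\xi$ are then continuous on $[0,T]\times I$.

Now $(a,c)$ solves the linear system $a_t=-Gc$, $c_t=Pa$ with initial value $(1,F(0,\xi))$. So $(a,c)$ never vanishes on $[0,T]\times I$, and $(a_\xi,c_\xi)$ is continuous there. On $Z_u\cap I$ we have $a_\pm(T,\cdot)=0$, and therefore $c_\pm(T,\cdot)\ne0$.

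\noindent{\it Step 2. The amplitude is bounded.} By Step 1, we can cover $Z_u$ by finitely many compact intervals, with endpoints outside $Z_u$, on which $c_+(T,\cdot)$ does not vanish. On each of them, $F_+=c_+/a_+$ has a fixed sign for $t$ near $T$. Since
$$\partial_\xi(e^{-q}u)=-2e^{-2q}F_+J,$$
the function $e^{-q}u$ is monotone in $\xi$ on the interval. It is bounded at the endpoints, and $q$ is bounded on the interval. So $u$ is bounded, which proves (1).

\noindent{\it Step 3. The labels in $Z_u$.} Let $\xi_0\in Z_u$. Then $u_x=u-2e^{-q}c_+/a_+\asymp h^{-j}$ at $\xi_0$, with $j=l\geq1$. The $C^1$ function $a_+(T,\cdot)$ is nonnegative and vanishes at $\xi_0$, so
\begin{equation}\label{flat}
a_+(T,\xi)=o(|\xi-\xi_0|).
\end{equation}
The last identity in (\ref{ac}) now gives $m_0(\xi_0)=0$. The same identity then shows that $a_\xi/a=c_\xi/c$ at $\xi_0$, for both signs and $t$ near $T$. Near $(T,\xi_0)$ put $\Xi=\xi+\log|c_-/c_+|$. By (\ref{qa}),
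$$J(t,\xi_0)=\Xi_\xi(t,\xi_0)\to\Xi_\xi(T,\xi_0)\qquad\text{as }t\to T.$$
From $u=e^{-q}F_++e^qF_-$ and (\ref{qa}) we get
$$1+e^{q+\xi}c_-/c_+=e^qu\,a_+/c_+ .$$
Since $u$ is bounded, it follows that $q+\Xi=O(a_+)$ near $(T,\xi_0)$. For $\xi>\xi_0$ we have $q(t,\xi)>q(t,\xi_0)$, and so
$$\Xi(t,\xi)-\Xi(t,\xi_0)\le \mathrm{const}\cdot\big(a_+(t,\xi)+a_+(t,\xi_0)\big).$$
Let $t\to T$ and use (\ref{flat}). This gives $\Xi_\xi(T,\xi_0)\le0$. As $J>0$, we conclude that $J(t,\xi_0)\to0$.

\noindent{\it Step 4. The case $Z_u=Z_v=\emptyset$.} Now $a_\pm\asymp1$ everywhere, and $u_x,v_x$ are bounded. By (\ref{lag}) and (\ref{qa}), $|J_t|\lesssim|m_0|+|n_0|$. Hence $J$ extends continuously to $[0,T]\times\R$ and tends to $1$ uniformly as $|\xi|\to\infty$. If $J(T,\cdot)$ had no zero, then $m=\mu/J$ and $n=\nu/J$ would be bounded, contrary to Lemma \ref{lwp}. So in this case too there is a label $\xi_0$ with $J(t,\xi_0)\to0$.

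\noindent{\it Step 5. The rate.} Let $\xi_0$ be any label with $J(t,\xi_0)\to0$. By (\ref{lag}), $J_t(\cdot,\xi_0)$ is meromorphic. It has no pole at $T$, because $J(\cdot,\xi_0)$ is bounded. Thus $J(\cdot,\xi_0)$ is holomorphic near $T$, with a zero of some order $\kappa\ge1$. The identity $u_xn+v_xm=2J_t/J$ gives (2) and completes the proof of (3).
\end{proof}

\begin{corollary}\label{life}
Let $b=0$ and $m_0,n_0\in H^s(\R)$ with $s>\frac12$. The solution blows up at a finite time $T$ if and only if
$$\lim_{t\to T}\inf_{x\in\R}(u_xn+v_xm)(t,x)=-\infty .$$
Moreover, $T$ is the first $t>0$ at which, for some $\xi$, one of the determinants (\ref{tau}) vanishes or the function $\xi+\log\frac{\sigma_-\tau_+}{\sigma_+\tau_-}$ has zero $\xi$-derivative. If there is no such $t$, the solution is global.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main}(2) and Sobolev's embedding theorem. For the second, neither event occurs for $t<T$, by Theorem \ref{formula}. If $T<\infty$ and no determinant vanishes at $t=T$, then Step 4 above shows that the second event occurs at $t=T$.
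\end{proof}

\begin{remark}\rm
The two rates known for the reductions are $u_x\sim-2/(T-t)$ for CH and $mu_x\sim-1/(2(T-t))$ for Eq.(\ref{mch}). They correspond to $\kappa=2$ and $\kappa=1$. The bound in Theorem \ref{main}(1) depends on the solution, and we do not claim a bound in terms of $T$ and the norms of the data alone.
\end{remark}

\begin{remark}\label{ex}\rm
The set $Z_u$ can be nonempty for smooth compactly supported momenta, so Theorem \ref{main}(1) does not extend to $u_x$. Take an odd $m_0\in C_c^\infty(-1,1)$ with $m_0\le0$ on $(0,1)$ and $m_0\not\equiv0$. The CH solution $\tilde u$ with this momentum and $b=0$ is bounded, and $\tilde u_x$ becomes unbounded at a finite time $T_0$ \cite{CE1}. For large $\rho$, take $v_0\in C_c^\infty$ equal to $2$ on $[-\rho-1,\rho+1]$, with $C^2$ norm bounded independently of $\rho$.

For $\xi\ge1$, (\ref{Gt}) reduces to $\partial_tG_+=-F_+G_+^2$. By Lemma \ref{split}, the restriction of $a_+$ to $[-\rho,\rho]$ and the value $G_+(t,\rho)$ therefore solve a closed system of ordinary differential equations. The pair $(\tilde u,2)$ solves the same system with the same data, and likewise for the sign $-$. So $(u,v)=(\tilde u,2)$ on the labels $|\xi|\le\rho$ for $t<\min(T,T_0)$.

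For $\xi\ge\rho$ we have $a_-=1$ and
$$e^\xi/a_+=e^q=e^\xi+\tfrac12(v_0+v_0')\int_0^tF_+(t',1)\,dt'.$$
The integral is bounded independently of $\rho$. Hence $a_+$ and $J$ stay close to $1$ there, and the same holds for $\xi\le-\rho$ with the signs exchanged. By Lemma \ref{lwp}, $T=T_0$, and $uv_x-u_xv=-2\tilde u_x$ is unbounded on the labels $|\xi|\le1$. Thus the second alternative in (\ref{old}) does occur, although never without the first.
\end{remark}

\section{Global existence}

We now turn to $b\ne0$, and write $\|\cdot\|_*=\|\cdot\|_{H^1}+\|\cdot\|_{W^{1,1}}$. Replacing $(u,v)$ by $(u,v/b)(t/|b|,x\operatorname{sgn}b)$ reduces the system to the case $b=1$. In a suitable gauge, the spectral problem of \cite{XQ} is then
\begin{equation}\label{sp}
\Phi_x=\frac12\begin{pmatrix}-\alpha&(1-\alpha)m\\-(1+\alpha)n&\alpha\end{pmatrix}\Phi .
\end{equation}
Suppose that $m,n\in H^1\cap W^{1,1}$ and $1+mn>0$. Put
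$$\omega=\sqrt{1+mn},\qquad
H=\frac1{\sqrt{2\omega(1+\omega)}}\begin{pmatrix}1+\omega&-m\\n&1+\omega\end{pmatrix}.$$
Then $\det H=1$ and $H^{-1}\left(\begin{smallmatrix}1&m\\n&-1\end{smallmatrix}\right)H=\omega\Sigma$. The matrix
$$\mathcal Q=\tfrac12H^{-1}\left(\begin{smallmatrix}0&m\\-n&0\end{smallmatrix}\right)H-H^{-1}H_x$$
is trace-free and belongs to $L^1\cap L^2$. Set
\begin{equation}\label{gauge}
\beta=\int_{-\infty}^x\mathcal Q_{11},\qquad y=x+\int_{-\infty}^x(\omega-1),\qquad \Psi=e^{-\beta\Sigma}H^{-1}\Phi .
\end{equation}
This turns (\ref{sp}) into (\ref{zs}), with $\mathcal P=\omega^{-1}e^{-\beta\Sigma}(\mathcal Q-\mathcal Q_{11}\Sigma)e^{\beta\Sigma}$.

\begin{lemma}\label{iso}
Let $b=1$, $m_0,n_0\in H^1\cap W^{1,1}$ and $1+m_0n_0>0$. Then $m(t),n(t)\in H^1\cap W^{1,1}$ and $1+mn>0$ for all $t<T$. If $S(t,\alpha)$ is the matrix associated with $\mathcal P(t)$ in Lemma \ref{akns}, then $S_{11}$, $S_{22}$, $|S_{12}|$ and $|S_{21}|$ do not depend on $t$.
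\end{lemma}

\begin{proof}
The positivity follows from $(1+mn)J^2=1+m_0n_0$. The map
$$\mu\mapsto u_x=-\frac12\int\operatorname{sgn}(\xi-\xi')e^{-|q(t,\xi)-q(t,\xi')|}\mu(\xi')\,d\xi'$$
is bounded on $L^1$ and on $L^2$, locally uniformly in $t$. So (\ref{lag}) shows that $\mu$, and likewise $\nu$, stays in $L^1$. The coefficients $R,u_x,v_x$ in (\ref{lag}) then have derivatives in $L^1$. Differentiating (\ref{lag}) in $\xi$ gives $\mu_\xi,\nu_\xi,J_\xi\in L^1$, and hence $m,n\in W^{1,1}$.

In the variable $\xi$, (\ref{sp}) reads $\Phi_\xi=\mathcal U\Phi$, where
$$\mathcal U=\frac12\begin{pmatrix}-\alpha J&(1-\alpha)\mu\\-(1+\alpha)\nu&\alpha J\end{pmatrix}.$$
Define
$$\mathcal V=\frac12\begin{pmatrix}\frac\alpha{1-\alpha^2}+R&-\frac{u-\alpha u_x}{1+\alpha}\\[1mm]\frac{v+\alpha v_x}{1-\alpha}&-\frac\alpha{1-\alpha^2}-R\end{pmatrix}.$$
By (\ref{lag}) and $R_x=\frac12(mv-un)$, we have $\mathcal U_t-\mathcal V_\xi+[\mathcal U,\mathcal V]=0$. Let $\alpha\in i\R$. As $|\xi|\to\infty$, we have $q-\xi\to0$ and $\mathcal V\to\Omega\Sigma$, where $\Omega=\alpha/(2(1-\alpha^2))\in i\R$. Hence the scattering matrix $\hat S$ of (\ref{sp}), defined with the normalization $\Phi^\pm e^{\alpha x\Sigma/2}\to I$, satisfies
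$$\hat S(t)=e^{t\Omega\Sigma}\hat S(0)e^{-t\Omega\Sigma}.$$
By (\ref{gauge}), $S=e^{(\alpha y_\infty/2-\beta_\infty)\Sigma}\hat S$, where $y_\infty=\int_\R(\omega-1)dx$ and $\beta_\infty=\int_\R\mathcal Q_{11}dx$. The number $y_\infty$ is conserved, because $\omega J$ does not depend on $t$. So is $\beta_\infty$, because $S\to I$ at infinity gives $e^{\beta_\infty}=\lim_{\alpha\to i\infty}|\hat S_{11}|$. The lemma follows.
\end{proof}

\begin{theorem}\label{global}
There are absolute constants $\varepsilon_0,C_0>0$ with the following property. Let $b\ne0$, $m_0,n_0\in H^1(\R)\cap W^{1,1}(\R)$, and
$$\|m_0\|_*\,\|n_0\|_*\le\varepsilon_0|b| .$$
Then the solution to System (\ref{sys}) is global, and for all $t\ge0$
$$\|m(t)\|_{L^\infty}\le C_0\|m_0\|_*,\qquad \|n(t)\|_{L^\infty}\le C_0\|n_0\|_* .$$
\end{theorem}

\begin{proof}
We may take $b=1$. If $m_0=0$ or $n_0=0$, the problem is linear and conserves the $H^1$ norms of $m$ and $n$. Otherwise the symmetry $(u,v)\mapsto(\rho u,v/\rho)$ allows us to assume that $\|m_0\|_*=\|n_0\|_*=\varepsilon\le\sqrt{\varepsilon_0}$. By Lemma \ref{lwp}, it suffices to show that $|m|+|n|\lesssim\varepsilon$ on $[0,T)\times\R$.

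At $t=0$ the norm of $\mathcal P$ in $L^1\cap L^2$ is $O(\varepsilon)$. By Lemmas \ref{akns} and \ref{iso}, for all $t<T$ the functions $S_{11}$ and $S_{22}$ are $1+O(\varepsilon)$ in their half-planes. Likewise,
$$r_1=e^{-\alpha y}S_{12}/S_{22},\qquad r_2=e^{\alpha y}S_{21}/S_{11}$$
are $O(\varepsilon)$ in $L^2\cap L^\infty(i\R)$. Fix $t$ and $y$. The relation $\Psi^-=\Psi^+S$ reads
\begin{align*}
(M_2^-/S_{22}-e_2)-(M_2^+-e_2)&=r_1e_1+r_1(M_1^+-e_1),\\
(M_1^-/S_{11}-e_1)-(M_1^+-e_1)&=r_2e_2+r_2(M_2^+-e_2).
\end{align*}
In each line, one bracket on the left belongs to $\mathcal H^2_+$ and the other to $\mathcal H^2_-$. These spaces are orthogonal in $L^2(i\R)$. So for small $\varepsilon$ all four brackets are $O(\varepsilon)$ in $\mathcal H^2_\pm$, uniformly in $t$ and $y$. Evaluating at $\alpha=\pm1$ gives
\begin{equation}\label{pm1}
M_2^-(y,1)=e_2+O(\varepsilon),\qquad M_1^-(y,-1)=e_1+O(\varepsilon).
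\end{equation}

At these two points (\ref{sp}) is triangular. It has the solution $e^{x/2}e_2$ for $\alpha=1$ and the solution $e^{x/2}e_1$ for $\alpha=-1$. By (\ref{gauge}) and the last statement of Lemma \ref{akns},
$$M_2^-(y,1)=\zeta\begin{pmatrix}e^{-\beta}m\\e^{\beta}(1+\omega)\end{pmatrix},\qquad
M_1^-(y,-1)=\zeta\begin{pmatrix}e^{-\beta}(1+\omega)\\-e^{\beta}n\end{pmatrix},\qquad
\zeta=\frac{e^{(x-y)/2}}{\sqrt{2\omega(1+\omega)}}.$$
Taking quotients of entries in (\ref{pm1}), we obtain
$$e^{2\beta}=1+O(\varepsilon),\qquad \frac m{1+\omega}=O(\varepsilon),\qquad \frac n{1+\omega}=O(\varepsilon).$$
Hence $(\omega-1)/(\omega+1)=mn/(1+\omega)^2=O(\varepsilon^2)$. So $\omega$ is bounded, and $|m|+|n|\lesssim\varepsilon$.
\end{proof}

\end{document}
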